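\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerrecall}{Theorem}
\newenvironment{recall}[1]{\renewcommand\theinnerrecall{\ref*{#1}}\innerrecall}{\endinnerrecall}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Bin}{\operatorname{Bin}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\begin{document}

\title{The connectivity of random induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

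\begin{abstract}
Keep each vertex of a $k$-connected $n$-vertex graph independently with probability $q$.
We prove that the lower tail of the connectivity of the resulting graph is at most $n^5$ times that of the binomial distribution $\Bin(k,q^2)$.
This holds for all values of the parameters and is best possible up to the polynomial factor.
It follows that the connectivity is at least $(1-o(1))q^2k$ with high probability whenever $q^2k\gg\log n$.
This answers a recent question and determines the constant in the $\Omega(q^2k)$ bound of Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn.
For $q\to0$ and $k\leq n^{1-\varepsilon}$, we also determine the second-order term in the worst case.
\end{abstract}

\maketitle

\section{Introduction}

Edge-connectivity behaves well under random sampling.
If each edge of a $k$-edge-connected $n$-vertex graph is kept with probability $p$, and $pk\gg\log n$, then the resulting graph is $(1-o(1))pk$-edge-connected with high probability \cite{Kar99}.
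The reason is that a graph has only polynomially many small edge cuts, so that a union bound suffices.
Vertex-connectivity has no such property: a $k$-connected graph can have exponentially many separators of size $k$.
In this paper we show that, when vertices are sampled, it nevertheless behaves as though there were only polynomially many places at which it could fail.

Given a graph $G$ and $0<q<1$, let $G_q$ be the subgraph of $G$ induced by a random set that contains each vertex independently with probability $q$.
We write $\kappa$ for vertex-connectivity.
The example to keep in mind consists of two large cliques joined by a matching of size $k$ \cite{CGK14}.
An edge of the matching survives only if both of its ends do, so the number of surviving edges has the distribution $\Bin(k,q^2)$.
Our main result says that no $k$-connected graph is more fragile than this one by more than a polynomial factor:

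\begin{mainresult}\label{main:tail}
Let $G$ be a $k$-connected graph on $n$ vertices and let $0<q<1$.
Then, for every integer $t\geq0$,
\[
 \PP\big(\kappa(G_q)\leq t\big)\;\leq\; n^5\,\PP\big(\Bin(k,q^2)\leq t\big).
\]
\end{mainresult}

We now describe what this says about the typical value of $\kappa(G_q)$, and compare it with earlier work.

\subsection{The first-order term}

Censor-Hillel, Ghaffari and Kuhn \cite{CGK14} proved a lower bound of the form $\Omega(q^2k/\log^3n)$ on $\kappa(G_q)$.
Together with Giakkoupis and Haeupler \cite{CGGHK17}, they later removed the logarithms: there are constants $c,C>0$ such that $\kappa(G_q)\geq cq^2k$ with high probability if $q^2k\geq C\log n$.
A recent paper on the corresponding problem for edge sampling asks whether the right constant is $1$ \cite[\S13.4]{PNC26}.
That is, does $G_q$ have connectivity at least $(1-o(1))q^2k$ as soon as $q^2k\gg\log n$?
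Theorem~\ref{main:tail} gives a positive answer, with an explicit error term.

\begin{mainresult}\label{main:first}
Let $G$ be a $k$-connected graph on $n$ vertices and let $0<q<1$.
Then, with probability at least $1-1/n$,
\[
 \kappa(G_q)\;\geq\; q^2k-\sqrt{12\,q^2k\ln n}.
\]
\end{mainresult}

\subsection{The second-order term}

Some polynomial factor is needed in Theorem~\ref{main:tail}, because a graph may contain many matchings of the above kind.
For small $q$ we can identify this factor: it is essentially $(n/k)^2$.
To state the result, write
\[
 D(x\,\|\,p):=x\ln\frac xp+(1-x)\ln\frac{1-x}{1-p}.
\]

\begin{mainresult}\label{main:second}
Fix $0<\varepsilon<1$, and let $k$, $q$ and the integer $t$ depend on $n$.
Suppose that $k\leq n^{1-\varepsilon}$, $q\to0$, $q^2k\geq1$ and $0\leq t\leq q^2k$.
Put $I:=k\,D(t/k\,\|\,q^2)$.
\begin{enumerate}
 \item\label{second:i} If $I\geq(2+\varepsilon)\ln(n/k)$, then every $k$-connected graph $G$ on $n$ vertices satisfies $\kappa(G_q)>t$ with high probability.
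 \item\label{second:ii} If $I\leq(2-\varepsilon)\ln(n/k)$, and $k$ and $t$ are even, then some $k$-connected graph $G$ on $n$ vertices satisfies $\kappa(G_q)\leq t$ with high probability.
\end{enumerate}
\end{mainresult}

Suppose in addition that $q^2k\gg\log n$.
For $t=q^2k-x$ with $x=o(q^2k)$ we have $I=(1+o(1))x^2/(2q^2k)$.
Thus the connectivity that can be guaranteed with high probability in this range is exactly
\[
 q^2k-(2+o(1))\sqrt{q^2k\ln(n/k)}.
\]
In particular, the error term in Theorem~\ref{main:first} has the right order of magnitude.

\subsection{Sampling via hypergraphs}

As in \cite{CGK14,CGGHK17}, we begin by exposing a dominating set, after which every cut can be bridged by at most two further vertices.
Those papers go on to collect such bridges in many rounds, which costs at least a constant factor.
Instead, we use a lemma of Hind and Oellermann \cite{HO96} to divide the remaining vertices, once and for all, into connected \emph{patches}.
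A patch may be large and is then unlikely to survive intact.
However, on average it merges at least as many components as a single hyperedge that is present with probability $q^2$.

Patches also take care of separators.
A separator of size $t$ meets at most $t$ patches, so we can remove it by discarding patches at random, without knowing where it is.
Discarding single vertices would lose a constant factor, since an edge of a matching could then be destroyed at either end.

\subsection{How this paper is organized}

Section~\ref{sec:patches} constructs the patches and compares them with hyperedges.
Section~\ref{sec:thinning} deduces Theorems~\ref{main:tail} and~\ref{main:first}.
Section~\ref{sec:sharp} contains the extremal examples and completes the proof of Theorem~\ref{main:second}.
Known tools are recalled just before they are first used.

\subsection{Notation \texorpdfstring{\&}{and} conventions}

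All graphs are finite and simple, and $k\geq1$ is an integer.
A \emph{separator} of a graph $H$ is a possibly empty set $Z$ of vertices such that $H-Z$ has at least two components.
We have $\kappa(H)\leq t$ if and only if $H$ has at most $t+1$ vertices or a separator of size at most $t$, and $H$ is \emph{$k$-connected} if $\kappa(H)\geq k$.
The number of components of $H$ is $c(H)$.
A set $R$ of vertices is \emph{dominating} if every vertex outside $R$ has a neighbor in $R$.
`With high probability' means with probability tending to $1$ as $n\to\infty$, and $0\ln0:=0$.

\section{Connectedness via patches}\label{sec:patches}

The aim of this section is the following statement.

\begin{theorem}\label{thm:patches}
Let $R$ be a dominating set of a $k$-connected graph $G$.
Then $V(G)\setminus R$ has a partition $\cP(R)$, whose classes we call \emph{patches}, with the following property for all $r,s\in[0,1)$.
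Choose each vertex outside $R$ with probability $r$ and keep each patch with probability $s$, all independently.
Let $S'$ be the set of chosen vertices that lie in kept patches.
Then
\[
 \PP\big(G[R\cup S']\text{ is disconnected}\big)\;\leq\;\binom{|R|}2(1-sr^2)^k.
\]
\end{theorem}

\subsection{Background: Element-connectivity}

An independent set $T$ of a graph $H$ is \emph{$k$-element-connected} if no set of fewer than $k$ vertices of $H-T$ separates two vertices of $T$.
The next lemma is due to Hind and Oellermann; see also Cheriyan and Salavatipour \cite{CS07}, who used it to pack Steiner trees.
We include the short proof.

\begin{lemma}[\cite{HO96}]\label{lem:reduction}
Let $T$ be $k$-element-connected in $H$, and let $e=uv$ be an edge of $H-T$.
Then $T$ is $k$-element-connected in $H-e$ or in $H/e$.
\end{lemma}

\begin{proof}
Suppose not.
From $H-e$ we obtain a partition $(A,X,B)$ of $V(H)$ with $|X|\leq k-1$ and $X\cap T=\emptyset$ such that both $A$ and $B$ meet $T$, and no edge other than $e$ joins $A$ to $B$.
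A set of fewer than $k$ vertices that witnesses the failure in $H/e$ contains the contracted vertex, as it would otherwise be a witness in $H$.
So there is a partition $(A',Y,B')$ of $V(H)$ with $u,v\in Y$, $|Y|\leq k$ and $Y\cap T=\emptyset$ such that both $A'$ and $B'$ meet $T$, and no edge joins $A'$ to $B'$.

Since $T$ avoids $X\cup Y$ and meets each of $A,B,A',B'$, we may assume, after swapping $A'$ and $B'$ if necessary, that it meets both $A\cap A'$ and $B\cap B'$.
Neither of these sets contains an end of $e$.
Hence their neighborhoods in $H$ lie in
\[
 (A\cap Y)\cup(X\cap Y)\cup(X\cap A')\qquad\text{and}\qquad(B\cap Y)\cup(X\cap Y)\cup(X\cap B'),
\]
respectively.
Both displayed sets avoid $T$ and separate two of its vertices, so each has size at least $k$.
But their sizes add up to $|X|+|Y|\leq2k-1$.
\end{proof}

\subsection{Background: Random subhypergraphs}

Hypergraphs may have repeated hyperedges.
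A hypergraph is \emph{$k$-edge-connected} if, for every partition of its vertex set into two non-empty sets, at least $k$ hyperedges meet both.
Bounds of the following kind go back to Lomonosov and Polesskii \cite{LP72} for graphs.
For hypergraphs they arise from random contraction; see \cite{GKP17,CLP24}.
We need a version that bounds the expected number of components.

\begin{lemma}\label{lem:hyper}
Keep each hyperedge of a $k$-edge-connected hypergraph on $m$ vertices independently with probability $p<1$, and let $c$ be the number of components of the result.
Then
\[
 \EE(c-1)\;\leq\;\EE\binom c2\;\leq\;\binom m2(1-p)^k.
\]
\end{lemma}

\begin{proof}
The first inequality holds pointwise.
For the second, let the hyperedges appear at independent exponential times of mean $1$.
Let $\Phi(x)$ be the expectation of $\binom c2$ at time $x$.

Suppose that there are currently $c\geq2$ components, and that the hyperedge $e$ meets $j_e$ of them.
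If $j_e\geq2$, then $e$ has not appeared yet, and its appearance would decrease $\binom c2$ by
\[
 \binom c2-\binom{c-j_e+1}2=\frac{j_e(c-1)}2+\frac{(j_e-2)(c-j_e)}2\;\geq\;\frac{j_e(c-1)}2 .
\]
Every component meets at least $k$ hyperedges with $j_e\geq2$, so these numbers $j_e$ add up to at least $kc$.
Thus $\binom c2$ decreases at an expected rate of at least $k\binom c2$.
This is also true when $c=1$.
Hence $\Phi'\leq-k\Phi$, and so $\Phi(x)\leq\binom m2e^{-kx}$.
Now take $x$ with $e^{-x}=1-p$.
\end{proof}

\subsection{Patches are at least as good as hyperedges}

\begin{proof}[Proof of Theorem~\ref{thm:patches}]
Contract each component of $G[R]$ to a single vertex, and call the resulting vertices \emph{terminals}.
The set $T$ of terminals is independent, and it is $k$-element-connected because $G$ is $k$-connected.
Apply Lemma~\ref{lem:reduction} until no edge with both ends outside $T$ is left.
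The vertices outside $T$ of the final graph correspond to disjoint connected subsets of $V(G)\setminus R$ that cover it.
These are our patches.

For a patch $P$, let $e_P$ be the set of terminals with a neighbor in $P$.
The final graph is bipartite, and in it $P$ has neighborhood $e_P$.
So for every partition of $T$ into two non-empty sets, the patches $P$ for which $e_P$ meets both sets separate them.
Hence the sets $e_P$ form a $k$-edge-connected hypergraph on $T$.

A \emph{link} in $P$ between distinct terminals $x$ and $y$ is a path with one or two vertices in $G[P]$ whose first vertex is adjacent to $x$ and whose last vertex is adjacent to $y$.
Let $L_P$ be the graph on $e_P$ in which two terminals are adjacent if there is a link in $P$ between them.
This graph is connected.
Indeed, given $x,y\in e_P$, take a path $v_1\dots v_h$ in $G[P]$ from a neighbor of $x$ to a neighbor of $y$.
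Since $R$ is dominating, each $v_i$ is adjacent to some terminal $x_i$.
Any two consecutive terms of $x,x_1,\dots,x_h,y$ are equal or adjacent in $L_P$.

Let $\Gamma_P$ be the random graph on $T$ formed by those edges of $L_P$ that have a link in $P$ with all its vertices in $S'$.
Each edge of $L_P$ lies in $\Gamma_P$ with probability at least $p:=sr^2$.
As the patches are disjoint, the graphs $\Gamma_P$ are independent.
If their union $\Gamma$ is connected, then so is $G[R\cup S']$, because $R$ is dominating.
It therefore suffices to bound $\EE(c(\Gamma)-1)$.

Independently for each $P$, let $\Gamma'_P$ consist of all pairs in $e_P$ with probability $p$, and have no edges otherwise.
We claim that, for every fixed graph $\Delta$ on $T$,
\begin{equation}\label{eq:replace}
 \EE\,c(\Delta\cup\Gamma_P)\;\leq\;\EE\,c(\Delta\cup\Gamma'_P).
\end{equation}
Suppose that $e_P$ meets $j$ components of $\Delta$.
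Then the right-hand side equals $c(\Delta)-p(j-1)$.
Since $L_P$ is connected, it has $j-1$ edges that join these $j$ components in the manner of a tree.
Adding any $i$ of these edges to $\Delta$ reduces the number of components by $i$.
The expected number of them in $\Gamma_P$ is at least $p(j-1)$, which proves \eqref{eq:replace}.

Now replace the graphs $\Gamma_P$ by the graphs $\Gamma'_P$ one at a time, each time conditioning on all the others.
By \eqref{eq:replace}, the expected number of components of the union never decreases.
At the end, Lemma~\ref{lem:hyper} applies and gives $\EE(c(\Gamma)-1)\leq\binom{|T|}2(1-p)^k$.
Since $|T|\leq|R|$, the theorem follows.
\end{proof}

\section{Connectivity via thinning}\label{sec:thinning}

We now pass from connectedness to higher connectivity, and prove our main result.

\begin{recall}{main:tail}
Let $G$ be a $k$-connected graph on $n$ vertices and let $0<q<1$.
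Then $\PP(\kappa(G_q)\leq t)\leq n^5\,\PP(\Bin(k,q^2)\leq t)$ for every integer $t\geq0$.
\end{recall}

\subsection{Background: Binomial tails}

Let $0<p<1$, and let $t$ be an integer with $0\leq t\leq pk$.
A direct calculation gives
\begin{equation}\label{eq:inf}
 \inf_{0<z<1}z^{-t}(1-p+pz)^k=e^{-kD(t/k\,\|\,p)} .
\end{equation}
Since $t$ is a most likely value of $\Bin(k,t/k)$, we also have
\begin{equation}\label{eq:types}
 \PP\big(\Bin(k,p)=t\big)=e^{-kD(t/k\,\|\,p)}\,\PP\big(\Bin(k,t/k)=t\big)\;\geq\;\frac{e^{-kD(t/k\,\|\,p)}}{k+1}.
\end{equation}
Finally, if $X$ is binomial with mean $\mu$ and $x\geq0$, then Chernoff's bounds \cite[Theorem~2.1]{JLR00} state that
\begin{equation}\label{eq:chernoff}
 \PP(X\leq\mu-x)\leq e^{-x^2/(2\mu)}\qquad\text{and}\qquad\PP(X\geq\mu+x)\leq e^{-x^2/(2\mu+2x/3)}.
\end{equation}

\subsection{The thinning experiment}

Fix a $k$-connected graph $G$ on $n$ vertices, numbers $q,z\in(0,1)$ and an integer $t\geq0$.
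Put $a:=(1-z)q$, so that $1-aq=1-q^2+q^2z$.

Give the vertices $v$ of $G$ independent arrival times $U_v$, uniform on $[0,1]$, and let $R_\tau:=\{v: U_v\leq\tau\}$.
We take $S:=R_q$ and $G_q=G[S]$.
Let $\sigma$ be the minimum of $a$ and the first time $\tau$ at which $R_\tau$ is dominating, and put $R:=R_\sigma\subseteq S$.

If $\sigma<a$, then $R$ is dominating.
In this case we keep each patch of $\cP(R)$ independently with probability
\[
 s:=\frac{a-\sigma}{q-\sigma},
\]
and let $S'$ be the set of vertices of $S$ that lie in kept patches.
The experiment \emph{fails} if $\sigma=a$, or if $\sigma<a$ and $G[R\cup S']$ is disconnected.

The value of $s$ is chosen so that a vertex of $S$ is left out with probability $z$, however long the first stage takes.
This is made precise in the next proof.

\begin{lemma}\label{lem:lower}
The experiment fails with probability at least
\[
 z^t\cdot\PP(G_q\text{ has a separator of size at most }t).
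\]
\end{lemma}

\begin{proof}
Condition on a set $S$ for which $G[S]$ has a separator of size at most $t$, and fix such a separator $Z$.
Condition also on the times $U_v$ for all $v\notin Z$.
The times $U_v$ with $v\in Z$ are then independent and uniform on $[0,q]$.
We show that the conditional probability of failure is at least $z^{|Z|}$.

Let $\sigma^*$ be the minimum of $a$ and the first time $\tau$, if there is one, at which $R_\tau\setminus Z$ is dominating in $G$.
This number is determined by the conditioning.
With probability $(1-\sigma^*/q)^{|Z|}$, all vertices of $Z$ arrive after time $\sigma^*$.
If they do, then $\sigma=\sigma^*$ and $R\cap Z=\emptyset$.
When $\sigma^*=a$, this event has probability $z^{|Z|}$ and implies failure, as required.

So let $\sigma^*<a$.
At most $|Z|$ patches meet $Z$, and each is discarded with probability $1-s=zq/(q-\sigma^*)$.
Hence, with probability at least
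\[
 \Big(\frac{q-\sigma^*}q\Big)^{|Z|}\Big(\frac{zq}{q-\sigma^*}\Big)^{|Z|}=z^{|Z|},
\]
the set $R$ is dominating and $R\cup S'\subseteq S\setminus Z$.
In that case every component of $G[S]-Z$ meets $R$.
There are at least two such components, so $G[R\cup S']$ is disconnected.
\end{proof}

List the vertices in order of arrival, and let $\ell$ be the length of the shortest initial segment that is dominating.
Thus $|R|\leq\ell\leq n$.
Put $Y:=(1-\sigma)^{-k}$ and $\theta:=\min\{1,2q\}$.

\begin{lemma}\label{lem:upper}
The experiment fails with probability at most
\[
 (1-aq)^k\;\EE\Big(\max\Big\{1,\binom\ell2\Big\}\,Y^\theta\Big).
\]
\end{lemma}

\begin{proof}
For $0\leq\tau\leq a$, put
\[
 a_\tau:=\frac{a-\tau}{1-\tau},\qquad q_\tau:=\frac{q-\tau}{1-\tau},\qquad g(\tau):=(1-a_\tau q_\tau)^k.
\]
Expose the vertices in order of arrival up to time $\sigma$.
This determines $\sigma$ and $R$, and leaves the times of the other vertices independent and uniform on $(\sigma,1]$.
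So these vertices lie in $S$ independently with probability $q_\sigma$.
If $\sigma<a$, then $sq_\sigma^2=a_\sigma q_\sigma$, and Theorem~\ref{thm:patches} bounds the conditional probability of failure by $\binom{|R|}2g(\sigma)$.
If $\sigma=a$, then $g(\sigma)=1$.
Therefore the experiment fails with probability at most $\EE\big(\max\{1,\binom\ell2\}\,g(\sigma)\big)$.

It remains to show that $g(\sigma)\leq g(0)Y^\theta$.
The derivative of $a_\tau$ is $-(1-a_\tau)/(1-\tau)$, and similarly for $q_\tau$.
Hence
\[
 \frac{g'(\tau)}{g(\tau)}=\frac k{1-\tau}\cdot\frac{a_\tau+q_\tau-2a_\tau q_\tau}{1-a_\tau q_\tau}.
\]
The last fraction is at most $1$, since $(1-a_\tau)(1-q_\tau)\geq0$.
Since $a_\tau+q_\tau\leq2$, it is also at most $a_\tau+q_\tau\leq2q$.
Thus $g'(\tau)/g(\tau)\leq\theta k/(1-\tau)$, and we integrate from $0$ to $\sigma$.
\end{proof}

The connectivity of $G_q$ can also be small simply because $S$ is small.

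\begin{lemma}\label{lem:small}
We have $z^t\,\PP(|S|\leq t+1)\leq3(1-aq)^k$.
\end{lemma}

\begin{proof}
List any $k+1$ vertices of $G$.
Let $X$ be the number of vertices of $S$ in this list, not counting the first one; if there are none, let $X:=0$.
If $|S|\leq t+1$, then $X\leq t$, so it suffices to bound $\EE z^X$.
According to the position $i$ of the first vertex of $S$,
\[
 \EE z^X=(1-q)^{k+1}+\sum_{i=1}^{k+1}q(1-q)^{i-1}(1-a)^{k+1-i}.
\]
Now $1-a\leq1-aq$ and $1-q\leq(1-aq)/(1+q)$.
So the right-hand side is at most
\[
 (1-aq)^k\Big(1+\sum_{i\geq1}q(1+q)^{-(i-1)}\Big)=(2+q)(1-aq)^k.\qedhere
\]
\end{proof}

\subsection{Proof of the binomial tail bound}

The three lemmas combine as follows.

\begin{theorem}\label{thm:technical}
There is an absolute constant $C$ with the following property.
Let $G$ be a $k$-connected graph on $n$ vertices, let $0<q<1$, and let $t$ be an integer with $0\leq t\leq q^2k$.
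Put $I:=kD(t/k\,\|\,q^2)$.
Then
\begin{enumerate}
 \item\label{tech:i} $\PP(\kappa(G_q)\leq t)\leq n^4e^{-I}$, and
 \item\label{tech:ii} $\PP(\kappa(G_q)\leq t)\leq C\,n^{2q}\big(\tfrac nk\ln n\big)^2e^{-I}$ if $q\leq1/8$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:lower}, \ref{lem:upper} and~\ref{lem:small}, every $z\in(0,1)$ satisfies
\[
 \PP\big(\kappa(G_q)\leq t\big)\leq(3+M)\,z^{-t}(1-q^2+q^2z)^k,
 \quad\text{where } M:=\EE\Big(\max\Big\{1,\binom\ell2\Big\}Y^\theta\Big).
\]
In view of \eqref{eq:inf}, we only have to bound $M$ independently of $z$.
Every closed neighborhood in $G$ has at least $k+1$ vertices, so
\begin{equation}\label{eq:sigma}
 \PP(\sigma>\tau)\leq n(1-\tau)^{k+1}\qquad\text{for all }0\leq\tau\leq1.
\end{equation}

\ref{tech:i}
By \eqref{eq:sigma} and $k\leq n-1$,
\[
 \EE Y=1+\int_0^ak(1-\tau)^{-k-1}\,\PP(\sigma>\tau)\,d\tau\;\leq\;1+nk\;\leq\;n^2 .
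\]
Since $Y^\theta\leq Y$ and $n\geq2$, we obtain $3+M\leq3+n^4/2\leq n^4$.

\ref{tech:ii}
Here $\theta=2q$.
By \eqref{eq:sigma}, we have $\PP(Y>y)\leq n/y$ for all $y>0$, and hence
\[
 \EE Y^{1/2}\leq\int_0^\infty\min\{1,n/y^2\}\,dy=2\sqrt n .
\]
As $8q\leq1$, Jensen's inequality gives $\EE Y^{4q}\leq(2\sqrt n)^{8q}\leq2n^{4q}$.
The order of arrival is uniformly random, so $\PP(\ell>j)\leq n(1-k/n)^j\leq ne^{-kj/n}$ for every integer $j\geq0$.
Thus $\ell$ is stochastically dominated by $1+\frac nk(\ln n+W)$, where $W$ is exponential with mean $1$.
It follows that $\EE\ell^4=O\big((\frac nk\ln n)^4\big)$.
By the Cauchy--Schwarz inequality,
\[
 M\leq\big(\EE\ell^4\big)^{1/2}\big(\EE Y^{4q}\big)^{1/2}=O\Big(n^{2q}\big(\tfrac nk\ln n\big)^2\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:tail}]
If $t\leq q^2k$, combine Theorem~\ref{thm:technical}~\ref{tech:i} with \eqref{eq:types} and $k+1\leq n$.
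If $q^2k<t\leq k$, then Markov's inequality gives $\PP(\Bin(k,q^2)\leq t)\geq1/(t+1)\geq1/n$, so the claimed upper bound is at least $1$.
It is also at least $1$ for $t>k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:first}]
Let $x:=\sqrt{12q^2k\ln n}$.
We may assume that $x\leq q^2k$.
By Theorem~\ref{main:tail} with $t=\lfloor q^2k-x\rfloor$ and by \eqref{eq:chernoff}, the probability that $\kappa(G_q)\leq q^2k-x$ is at most $n^5e^{-x^2/(2q^2k)}=1/n$.
\end{proof}

\subsection{Extra: Deleting few vertices}

When $q$ is close to $1$, it is more natural to count the connectivity that is lost, and Theorem~\ref{main:tail} says more than Theorem~\ref{main:first}.

\begin{corollary}
Delete each vertex of a $k$-connected graph on $n$ vertices independently with probability $\eta\in(0,1)$.
With probability at least $1-1/n$, the remaining graph has connectivity at least
\[
 k-2\eta k-\sqrt{24\,\eta k\ln n}-4\ln n .
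\]
\end{corollary}

\begin{proof}
For $q=1-\eta$, the variable $k-\Bin(k,q^2)$ is binomial with mean $\mu\leq2\eta k$.
By \eqref{eq:chernoff}, it is at least $\mu+\sqrt{12\mu\ln n}+4\ln n$ with probability at most $n^{-6}$.
Now apply Theorem~\ref{main:tail}.
\end{proof}

\section{Sharpness via cliques and matchings}\label{sec:sharp}

This section shows that the binomial distribution in Theorem~\ref{main:tail} cannot be improved, and then proves Theorem~\ref{main:second}.

\begin{example}
Let $n\geq2k+2$, and let $G$ consist of disjoint cliques of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ joined by a matching of size $k$.
Then $G$ is $k$-connected, and for every $t\geq0$,
\[
 \PP\big(\kappa(G_q)\leq t\big)\geq\big(1-2(1-q)^{\lfloor n/2\rfloor-k}\big)\,\PP\big(\Bin(k,q^2)\leq t\big).
\]
\end{example}

\begin{proof}
Deleting fewer than $k$ vertices leaves an edge of the matching, so $G$ is $k$-connected.
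If an unmatched vertex survives in each clique, then we obtain a separator of $G_q$ by taking one end of each surviving matching edge.
The unmatched vertices are sampled independently of the matching.
\end{proof}

\subsection{Background: A reverse Chernoff bound}

The factor $k+1$ in \eqref{eq:types} is too large for Theorem~\ref{main:second}.
The usual change of measure gives a better estimate.

\begin{lemma}\label{lem:reverse}
Let $0<p\leq1/2$, let $N\geq1$ and $0\leq u\leq pN$ be integers, and put $J:=ND(u/N\,\|\,p)$.
Then $\PP(\Bin(N,p)\leq u)\geq\frac14e^{-J-2\sqrt{2J}}$.
\end{lemma}

\begin{proof}
If $u=0$, the probability equals $e^{-J}$.
Otherwise, put $p':=u/N$ and $v:=Np'(1-p')$, and define $y\geq0$ by $e^y=p(1-p')/(p'(1-p))$.
For every $i$,
\[
 \PP\big(\Bin(N,p)=i\big)=e^{-J-y(u-i)}\,\PP\big(\Bin(N,p')=i\big).
\]
If the mean of a binomial distribution is an integer, then it is also a median \cite{KB80}.
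Together with Chebyshev's inequality, this shows that $\Bin(N,p')$ lies in $[u-2\sqrt v,u]$ with probability at least $1/4$.
Hence $\PP(\Bin(N,p)\leq u)\geq\frac14e^{-J-2y\sqrt v}$.

Let $\psi(x):=N\ln(1-p'+p'e^x)-ux$.
Then $\psi(0)=\psi'(0)=0$ and $\psi(y)=J$.
For $0\leq x\leq y$ we have $\psi''(x)=Np_x(1-p_x)$, where $p_x:=p'e^x/(1-p'+p'e^x)$ lies in $[p',p]$.
Since $p\leq1/2$, this is at least $v$.
Thus $J\geq vy^2/2$, that is, $y\sqrt v\leq\sqrt{2J}$.
\end{proof}

\subsection{Proof of the second-order threshold}

\begin{proof}[Proof of Theorem~\ref{main:second}~\ref{second:i}]
For large $n$ we have $q\leq1/8$.
Since $n/k\geq n^\varepsilon$, Theorem~\ref{thm:technical}~\ref{tech:ii} yields
\[
 \PP\big(\kappa(G_q)\leq t\big)\leq C\,n^{2q}(n/k)^{-\varepsilon}\ln^2n\leq C\,n^{2q-\varepsilon^2}\ln^2n\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:second}~\ref{second:ii}]
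Let $m:=\lfloor n/k\rfloor$, so that $m\to\infty$.
Divide $n$ vertices into cliques $K_1,\dots,K_m$, each of size at least $k$, with indices taken modulo $m$.
Join $K_i$ to $K_{i+1}$ by a matching $M_i$ of size $k/2$, in such a way that no vertex lies in two of these matchings.
The resulting graph $G$ is $k$-connected: deleting fewer than $k$ vertices leaves every clique non-empty and destroys at most one of the matchings completely.

Call $i$ \emph{light} if at most $t/2$ edges of $M_i$ lie in $G_q$.
These events are independent.
By Lemma~\ref{lem:reverse} with $N=k/2$, $u=t/2$ and $J=I/2$, each has probability at least
\[
 \tfrac14e^{-I/2-2\sqrt I}\geq(n/k)^{-1+\varepsilon/2-o(1)}.
\]
Split $\{1,\dots,m\}$ into four consecutive intervals, each of length at least $\lfloor m/4\rfloor$.
With high probability, there is a light index $i$ in the first interval and a light index $j$ in the third.
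Since $qk\geq1$, with high probability $G_q$ also contains a vertex $x$ of a clique from the second interval and a vertex $y$ of a clique from the fourth.

Let $Z$ consist of the ends in $K_i$ of the surviving edges of $M_i$ and the ends in $K_j$ of the surviving edges of $M_j$.
Then $|Z|\leq t$, and $Z$ separates $x$ from $y$ in $G_q$.
\end{proof}

\section{Future work}

We have not tried to optimize the exponent $5$ in Theorem~\ref{main:tail}.
When $q$ is bounded away from $0$, our argument loses a power of $n$ while it waits for a dominating set, and this is why Theorem~\ref{main:second} assumes that $q\to0$.
We know of no graph for which this loss is real.

\begin{question}
Does Theorem~\ref{main:tail} remain true, for all $t$, with $O(n^2)$ in place of $n^5$?
Does Theorem~\ref{main:second} remain true when $q$ is a constant?
\end{question}

\end{document}
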